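\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[left=2.3cm,right=2.3cm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathbf K}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\sY}{\mathscr Y}
\newcommand{\ov}{\overline}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Equality in the local arithmetic Hodge index theorem]{The equality case of the local arithmetic Hodge index theorem over quasiprojective varieties}
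\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the local arithmetic Hodge index theorem to all integrable vertical line bundles over a quasiprojective variety, and characterise equality with no assumption of compact support, boundedness or bigness. Under a numerical condition weaker than bigness, equality holds exactly when the vertical metric is constant on the support of the product of the curvatures. We deduce uniqueness for the Monge--Amp\`ere equation among all nef metrics whose differences are vertical. The base field may be archimedean or not.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Self-intersection of vertical line bundles without compact support}
Let $\K$ be a field, complete for a nontrivial absolute value, and let $U$ be a geometrically irreducible quasiprojective variety of dimension $n\geq1$ over $\K$. We consider metrised line bundles over $U$ in the sense of Yuan and Zhang \cite{YZ}. A vertical one, $\ov M$, is given by a continuous function $g_{\ov M}$ on $U^{\an}$, which may be unbounded. For nef metrised line bundles $\ov L_1,\dots,\ov L_{n-1}$ we write
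\[
T=c_1(\ov L_1)\cdots c_1(\ov L_{n-1}).
\]
Abboud \cite{Abb} defined $\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}$ as $\int g_{\ov M}\,c_1(\ov M)T$ when $g_{\ov M}$ is constant outside a compact set. In general this integral diverges, but it always has a principal value. Put $\tau_r(x)=\max(-r,\min(x,r))$.

\begin{bigthm}\label{thmA}
Let $\ov M$ be integrable and vertical, and let $\ov L_1,\dots,\ov L_{n-1}$ be nef. The limit
\[
\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}:=\lim_{r\to+\infty}\int_{U^{\an}}\tau_r(g_{\ov M})\,c_1(\ov M)T
\]
exists in $[-\infty,0]$. It is symmetric and additive in the $\ov L_i$. It equals $\int g_{\ov M}\,c_1(\ov M)T$ whenever this integral converges absolutely.
\end{bigthm}

This is the easier part of the paper. It rests on Guo's mass formula \cite{Guo} and on the classical proof of the comparison principle (see \cite{BT,BFJ}). Similar truncations define the relative energies of Burgos Gil--Kramer \cite{BK} and Cai--Gubler \cite{CG}.

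\subsection{The equality case}
Recall that $\ov M$ is \emph{$\ov L$-bounded} if $\ov L\pm\epsilon\ov M$ is nef for some $\epsilon>0$. For projective $U$, Yuan and Zhang \cite{YZ17}, using an idea of B\l ocki \cite{Blo}, proved that the vanishing of $\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}$ forces $g_{\ov M}$ to be constant, provided that $L_i^n>0$ and that $\ov M$ is $\ov L_i$-bounded for all $i$. Theorem B of \cite{Abb} carries this over to quasiprojective $U$ under the third assumption that $\ov M$ is compactly supported. Our main result needs none of the three.

Let $\Supp T$ be the closure of the union of the supports of the measures $c_1(\ov N)T$, for $\ov N$ nef. Over a smooth complex variety it is the support of the current $T$.

\begin{bigthm}\label{thmB}
Let $\ov M$ be integrable and vertical, and let $\ov L_1,\dots,\ov L_{n-1}$ be nef. The following are equivalent.
\begin{enumerate}
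\item $\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}=0$.
\item The measure $c_1(\ov M)T$ is zero.
\item There is a probability measure $\nu$ on $\R$ such that, for every nef $\ov N$,
\[
(g_{\ov M})_*\bigl(c_1(\ov N)T\bigr)=(N\cdot L_1\cdots L_{n-1})\,\nu .
\]
\end{enumerate}
If moreover
\begin{equation}\label{star}\tag{$*$}
L_i\cdot L_1\cdots L_{n-1}>0\qquad\text{for } i=1,\dots,n-1,
\end{equation}
then they are also equivalent to
\begin{enumerate}
\item[(4)] $g_{\ov M}$ is constant on $\Supp T$.
\end{enumerate}
\end{bigthm}

The substance lies in the implications from (1) to (3) and (4), which we have not found in the literature even for projective $U$. Statement (3) says that the parts of $T$ cut out by the values of $g_{\ov M}$ are numerically proportional, as the fibres of a fibration are.

Condition \eqref{star} holds if $L_i^n>0$ for all $i$, by the Khovanskii--Teissier inequalities. It also holds for $\OO(1,1,0)$ and $\OO(0,1,1)$ over $(\PP^1)^3$, neither of which is big. It cannot be omitted from (4), and $\Supp T$ cannot be replaced by $U^{\an}$ (Example \ref{ex:sharp}). When \eqref{star} fails we do not classify the functions $g_{\ov M}$ beyond (2) and (3). Condition \eqref{star} and statement (4) are analogous to the supercritical case of the description by Shenfeld and van Handel \cite{SvH} of the extremals of the Alexandrov--Fenchel inequality for polytopes.

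For $\ov L_i$-bounded line bundles we get the following alternative, which contains the equality statements of the local theorems of \cite{YZ17} and \cite{Abb}.

\begin{bigthm}\label{thmC}
In the setting of Theorem \ref{thmB}, suppose that $\ov M$ is $\ov L_i$-bounded for all $i$. Then $\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}=0$ if and only if $g_{\ov M}$ is constant or \eqref{star} fails.
\end{bigthm}

Compact support can therefore be removed from the Calabi theorem of \cite{Abb}, and no finiteness of the energy is needed in its place.

\begin{bigthm}\label{thmD}
Let $\ov L,\ov L'$ be nef metrised line bundles over $U$ whose difference is vertical, with $L^n>0$. If $c_1(\ov L)^n=c_1(\ov L')^n$, then $g_{\ov L-\ov L'}$ is constant.
\end{bigthm}

Over $\C$, Theorem \ref{thmD} is close to the uniqueness theorems in full mass classes of Dinew \cite{Din} and Darvas--Di Nezza--Lu \cite{DDL}. In the global setting, Shang \cite{Sha} recently proved a theorem of Hodge index type over quasiprojective varieties, assuming that $\ov M^2$ vanishes against \emph{all} tuples of integrable line bundles.

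The earlier proofs of the equality case replace $\ov L_i$ by $\ov L_i\pm\epsilon\ov M$, which requires boundedness. We apply instead a Hodge index inequality to the non-closed form $g_{\ov M}\,c_1(\ov L_i)$. Over $\C$ we correct this form by solving a Laplace equation and then use a pointwise inequality, an idea taken from Buchdahl \cite{Buc}. Over a non-archimedean field we do the same on the dual graph of a polystable alteration \cite{ALPT}. An induction on the number of factors of $T$ then reduces Theorem \ref{thmB} to the Poincar\'e inequality for one fixed metric. For curves, this last inequality is used in a similar way in \cite{Sha}.

\section{Metrised line bundles and potentials}

\subsection{Chambert-Loir measures}\label{sec:measures}
Our definitions are those of \cite[\S3.6]{YZ} and \cite[\S2]{Abb}. An arithmetic divisor over $U$ is a limit, for the boundary topology, of model arithmetic $\Q$-divisors on projective compactifications of $U$. Over an archimedean field every continuous Green function counts as a model one. The limit is \emph{vertical}, resp.\ \emph{strongly nef}, if the model divisors can be chosen vertical, resp.\ semipositive. A divisor $\ov D$ is \emph{nef} if $m\ov D+\ov A$ is strongly nef for all $m\geq1$ and one strongly nef $\ov A$. It is \emph{integrable} if it is a difference of strongly nef divisors. The same words apply to metrised line bundles.

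\begin{thm}[{\cite[\S3.6.7]{YZ}, \cite{BT}, \cite[\S5]{CLD}; \cite[Theorem 1.2]{Guo} for (3)}]\label{thm:measures}
For nef $\ov L_1,\dots,\ov L_n$, the measure $\mu=c_1(\ov L_1)\cdots c_1(\ov L_n)$ is a positive Radon measure on $U^{\an}$, symmetric and multilinear in the $\ov L_i$.
\begin{enumerate}
\item On an open subset of $U^{\an}$, it only depends on the metrics over that subset.
\item If each $\ov L_i$ is the limit of semipositive model line bundles $\ov L_{i,k}$, the corresponding measures $\mu_k$ converge to $\mu$ against compactly supported continuous functions.
\item Its total mass is the geometric intersection number $L_1\cdots L_n$.
\end{enumerate}
\end{thm}

By (3), the masses converge in (2), so the sequence $(\mu_k)$ is tight. Hence
\begin{equation}\label{eq:narrow}
\int F_k\,\mu_k\longrightarrow\int F\,\mu
\end{equation}
whenever the $F_k$ are continuous, uniformly bounded and converge locally uniformly to $F$. Applying (3) to Zariski open subsets shows that $\mu$ gives no mass to proper subvarieties. We are thus free to shrink $U$.

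We may also extend scalars, since the measures over $\K$ are the direct images of those over a complete extension. If the base change is not reduced, passing to the reduced scheme divides all measures and degrees by the same integer. \emph{From now on, either $\K=\C$, or $\K$ is non-archimedean and algebraically closed with $|\K^\times|=\R_{>0}$.} In the second case $\K^\circ$ is the valuation ring.

\subsection{Potentials}
After shrinking, $U=X\setminus H$, where $X\subset\PP^l$ is a normal projective variety, smooth if $\K=\C$, and $H$ is its section by the hyperplane at infinity. Let $\|\cdot\|$ be the Euclidean norm if $\K=\C$ and the maximum norm otherwise. The proper function
\[
\rho=1+\log\|(1,z_1,\dots,z_l)\|\geq 1
\]
is the Green function of a boundary divisor. We put $\theta_0=dd^c\rho$.

A \emph{Fubini--Study potential} is a function $\frac1m\log\|P\|$, where $P$ is a finite family of regular functions on $U$ without common zero. It is the Green function of a semipositive model divisor supported on the boundary of a compactification on which $P$ defines a morphism. A \emph{potential} is a function $\phi$ such that $\sup|\phi-\phi_k|/\rho\to0$ for some Fubini--Study potentials $\phi_k$; we call $(\phi_k)$ an \emph{approximating sequence}. A potential is the Green function of a strongly nef arithmetic divisor, whose curvature we denote by $dd^c\phi$.

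\begin{lemma}\label{lem:potentials}
\begin{enumerate}
\item Given finitely many nef arithmetic divisors, one can shrink $U$ so that their Green functions are potentials.
\item The maximum of two potentials is a potential.
\item Let $\phi,\psi$ be potentials such that $\phi-\psi-\epsilon\rho$ is bounded above for every $\epsilon>0$. Then $\int dd^c\phi\wedge T\leq\int dd^c\psi\wedge T$ for every product $T$ of $n-1$ curvatures of potentials.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Remove from $U$ the supports of the given divisors, and of the divisors $\ov A$ occurring in the definition of nefness. The Green functions of the latter become $O(\rho)$. Each given Green function is then a limit, for the norm $\sup|\cdot|/\rho$, of Green functions of semipositive model divisors supported at infinity. So it suffices to treat one such model divisor. It lives on a blow-up of $X$ centred in $H$, which we take normal, and smooth if $\K=\C$. This blow-up has an ample divisor supported at infinity. Adding a small multiple of it, with a Fubini--Study metric, we may assume that our divisor is ample. A continuous semipositive metric on an ample line bundle is a uniform limit of Fubini--Study metrics \cite[\S7]{BE}, and this gives the claim.

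(2) Two Fubini--Study potentials can be written $\frac1m\log\|P\|$ and $\frac1m\log\|Q\|$ with the same $m$. Their maximum is the uniform limit of $\frac1{am}\log\|(P^{\otimes a},Q^{\otimes a})\|$ as $a\to\infty$.

(3) Let $D_k,D_k'$ be the divisors underlying approximating sequences of $\phi,\psi$. For rational $\epsilon>0$ and large $k$, the Green function of $D'_k+\epsilon H-D_k$ is bounded below, so this divisor is effective. Intersect it with the nef divisors approximating the factors of $T$, then let $k\to\infty$ and $\epsilon\to0$.
\end{proof}

Every potential is $O(\rho)$. By (3), \emph{a positive intersection number of nef line bundles stays positive when a factor is replaced by $H$}, and hence when it is replaced by any ample divisor on $X$.

\subsection{Test functions}
We need functions and forms living on arbitrary projective birational models $Y\to X$. Finitely many of them can always be pulled back to a common $Y$.

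If $\K=\C$, we take $Y$ smooth. A \emph{test function} is a Lipschitz function on $Y(\C)$, and a \emph{model form} is a smooth closed semipositive $(1,1)$-form.

If $\K$ is non-archimedean, a \emph{test function} is a model function on $Y^{\an}$, and a \emph{model form} is the curvature of a nef $\Q$-line bundle on a projective $\K^\circ$-model $\sY$ of $Y$. We may take the special fibre reduced. If $Y_v$ are its components and $v\in Y^{\an}$ the associated Shilov points, then
\[
\theta_1\cdots\theta_n=\sum_v(\theta_1\cdots\theta_n\cdot Y_v)\,\delta_v .
\]

In both cases the test functions form a $\Q$-vector space which contains $\R$ and is stable under maximum. For a product $T$ of $n-1$ model forms, put
\[
\EE_T(f,g)=-\int f\,dd^cg\wedge T,\qquad \EE_T(f)=\EE_T(f,f).
\]
Over $\C$ this means $\int df\wedge d^cg\wedge T$. The form $\EE_T$ is symmetric and positive semidefinite \cite[Theorem 2.1]{YZ17}. It therefore satisfies the Cauchy--Schwarz inequality, and $\EE_T(f)$ does not decrease when a model form is added to a factor of $T$.

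\begin{lemma}\label{lem:markov}
Replacing $f$ by $|f|$, $\max(f,s)$ or $\min(f,s)$, with $s\in\R$, does not increase $\EE_T(f)$.
\end{lemma}

\begin{proof}
It suffices to see that $f_+=\max(f-s,0)$ and $f_-=\max(s-f,0)$ are orthogonal for $\EE_T$. Over $\C$, at almost every point one of their differentials vanishes. Otherwise, $dd^cf_-\wedge T$ vanishes on the open set $\{f>s\}$, and $f_+$ vanishes outside it.
\end{proof}

In the non-archimedean case, energies can be computed on curves. Suppose that the factors of $T$ come from globally generated line bundles on $\sY$. Sections with general reductions cut out a relative curve whose special fibre is the cycle $\sum_vT\cdot Y_v$; let $C$ be its generic fibre. A model function $F$ determined on $\sY$ equals $F(v)$ at all points reducing to some dense open subset of $Y_v$. So, for given $F$ and $\theta$ determined on $\sY$ and general sections,
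\begin{equation}\label{eq:curve}
\int F\,\theta\wedge T=\int_{C^{\an}}F\,\theta .
\end{equation}
On a smooth projective curve, a model function $F$ is piecewise affine on a finite metric graph and locally constant elsewhere, and its energy is $\int (F')^2$.

\begin{lemma}\label{lem:poincare}
There is a constant $B$ such that $\inf_{c\in\R}\int(f-c)^2\theta_0^n\leq B\,\EE_{\theta_0^{n-1}}(f)$ for all test functions $f$.
\end{lemma}

\begin{proof}
Over $\C$, a test function is bounded, locally Lipschitz outside a proper subvariety of $X$, and has finite Dirichlet integral. It thus lies in $W^{1,2}(X)$, and the usual Poincar\'e inequality applies.

Otherwise, let $\K'$ be the completed algebraic closure of $\K(t_{ij})$ for the Gauss norm. Cut $X_{\K'}$ by the $n-1$ hyperplanes $\sum_jt_{ij}z_j=0$. By Bertini's theorem we get an integral curve; let $C$ be its normalisation. The reductions of these hyperplanes are generic over the residue field of $\K$. Hence \eqref{eq:curve} holds with $T=\theta_0^{n-1}$ and this one curve, for all $F$ and $\theta$ defined over $\K$. The measure $\theta_0$ on $C^{\an}$ is carried by finitely many points of type 2, any two of which are joined by a path of length at most some $\ell$. For two such points, Cauchy--Schwarz along the path gives $|f(x)-f(y)|^2\leq\ell\,\EE_{\theta_0^{n-1}}(f)$.
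\end{proof}

\section{Definition of the intersection number}\label{sec:number}

Let $\ov M,\ov L_1,\dots,\ov L_{n-1}$ be as in Theorem \ref{thmA}. By Lemma \ref{lem:potentials} we may assume that the $\ov L_i$ are given by potentials and that $f:=g_{\ov M}=\phi-\psi$ is a difference of potentials. Since $\ov M$ is vertical, $|f|-\epsilon\rho$ is bounded above for every $\epsilon>0$. For a potential $\chi$ write $\mu_\chi=dd^c\chi\wedge T$, and put
\[
\lambda=c_1(\ov M)T=\mu_\phi-\mu_\psi .
\]
By Lemma \ref{lem:potentials}, the measures $\mu_\phi$, $\mu_\psi$ and $\mu_{\max(\phi,\psi+s)}$, for $s\in\R$, all have the same mass. In particular $\lambda$ has mass zero.

\subsection{Truncation}
\begin{proof}[Proof of Theorem \ref{thmA}]
The measure $\mu_{\max(\phi,\psi+s)}$ equals $\mu_\phi$ on $\{f>s\}$ and $\mu_\psi$ on $\{f<s\}$. Comparing masses gives $\mu_\phi(f>s)\leq\mu_\psi(f\geq s)$. Applying this to $s'>s$ and letting $s'$ decrease to $s$, we obtain $\lambda(f>s)\leq0$. Now $\tau_r(f)=-r+\int_{-r}^r\mathbf 1_{\{f>s\}}\,ds$, so
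\begin{equation}\label{eq:layer}
\int\tau_r(f)\,\lambda=\int_{-r}^r\lambda(f>s)\,ds .
\end{equation}
This is nonpositive and nonincreasing in $r$, so the limit exists. Symmetry and additivity pass to the limit. The last assertion follows from dominated convergence.
\end{proof}

\begin{ex}
The value $-\infty$ occurs. On the affine line take $\psi=\max(1,\log|z|)$ and $\phi=\psi-\sqrt\psi$, which is a convex nondecreasing function of $\log|z|$. Then $\ov M^2=-\int_1^\infty\frac{dx}{4x}$.
\end{ex}

\subsection{Approximation by test functions}
Choose approximating sequences for $\phi$, $\psi$ and the potentials of the $\ov L_i$. Let $T_k$ be the product of model forms approximating $T$.

\begin{prop}\label{prop:approx}
Suppose that $\ov M^2\cdot\ov L_1\cdots\ov L_{n-1}=0$. For every $r>0$, the functions $f_k=\tau_r(\phi_k-\psi_k)$ are test functions and $\EE_{T_k}(f_k)\to0$. Moreover $\lambda=0$.
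\end{prop}

\begin{proof}
We have $\tau_r(f)=\phi'-\psi'$, where $\phi'=\max(\phi,\psi-r)$ and $\psi'=\max(\psi,\phi-r)$. Put $\lambda_r=\mu_{\phi'}-\mu_{\psi'}$. The measure $\mu_{\phi'}-\mu_\phi$ has mass zero and is carried by $\{f\leq-r\}$, so its total variation is at most $2\mu_\phi(f\leq-r)$. The same holds for $\mu_{\psi'}-\mu_\psi$ with the set $\{f\geq r\}$. Hence $\lambda_r\to\lambda$ in total variation as $r\to\infty$. Since $\tau_r(f)$ is constant on each of these two sets, we also get
\[
\int\tau_r(f)\,\lambda_r=\int\tau_r(f)\,\lambda=0,
\]
where the last equality comes from the monotonicity of \eqref{eq:layer}.

In the same way $f_k=\phi'_k-\psi'_k$. Write $\phi_k=\frac1m\log\|P\|$ and $\psi_k=\frac1m\log\|Q\|$. On a compactification where $(P,Q)$ defines a morphism, $\phi_k'$ and $\psi'_k$ are semipositive model metrics on the same $\Q$-line bundle, and they are Lipschitz if $\K=\C$. So $f_k$ is a test function. These metrics converge to $\phi'$ and $\psi'$ for the boundary topology. By \eqref{eq:narrow},
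\[
\EE_{T_k}(f_k)\longrightarrow-\int\tau_r(f)\,\lambda_r=0.
\]

Let $h$ be a smooth, resp.\ model, function on $X^{\an}$. It is a difference of two semipositive metrics on an ample line bundle, so $\EE_{T_k}(h)$ is bounded. By Cauchy--Schwarz, $\int h\,\lambda_r=-\lim\EE_{T_k}(h,f_k)=0$. Such functions $h$ are dense in the continuous functions on $X^{\an}$ (see \cite[Theorem 7.12]{Gub}). Hence $\lambda_r=0$ for all $r$, and $\lambda=0$.
\end{proof}

\section{A Hodge index inequality for non-closed forms}

In this section $n\geq2$. We fix model forms $\theta,\omega$ such that $\omega-\theta$ is a model form, a product $S$ of $n-2$ model forms, and a real linear combination $\gamma$ of model forms such that $\omega\pm\gamma$ are semipositive. Expressions involving $f\theta$ are expanded formally, so that
\[
\int(f\theta+\gamma)^2S=\int f^2\,\theta^2S+2\int f\,\theta\gamma S+\int\gamma^2S .
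\]

\begin{prop}\label{prop:key}
Let $f$ be a test function with $|f|\leq1$, and let $t>0$. Put
\[
\Phi(g)=2\int g\,(f\theta+\gamma)\omega S-\int g^2\,\omega^2S-t\,\EE_{\omega S}(g).
\]
Then, the supremum being taken over test functions,
\begin{equation}\label{eq:key}
\int(f\theta+\gamma)^2S-t\,\EE_{\theta S}(f)\leq\sup_{|g|\leq2}\Phi(g).
\end{equation}
\end{prop}

We begin with two reductions. Put $\mu=\omega^2S$. The hypotheses give $(f\theta+\gamma)\omega S=u\mu$ with $|u|\leq2$. By Lemma \ref{lem:markov}, $\Phi(\tau_2(g))\geq\Phi(g)$. So \emph{the constraint $|g|\leq2$ does not affect the supremum}.

Next, let $\kappa$ be a K\"ahler form, resp.\ the curvature of an ample line bundle, on a model carrying all the data. Add $\epsilon\kappa$ to $\omega$ and to each factor of $S$. The left side of \eqref{eq:key} changes by $O(\epsilon)$. The energy $\EE_{\omega S}(g)$ does not decrease, so $\Phi(g)$ increases by at most $O(\epsilon)$, uniformly for $|g|\leq2$. So \emph{on any such model we may assume that $\omega$ and the factors of $S$ are K\"ahler, resp.\ ample}.

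\subsection{Archimedean case}\label{sec:arch}
Approximating $f$ uniformly and in $W^{1,2}$, we may assume that it is smooth. The operator $\Delta g=(dd^cg\wedge\omega S)/\mu$ is elliptic, and it is self-adjoint and nonpositive on $L^2(\mu)$. Let $g$ be the smooth solution of $g-t\Delta g=u$. Multiplying this equation by $g$ and integrating gives
\begin{equation}\label{eq:phi}
\Phi(g)=\int g^2\mu+t\,\EE_{\omega S}(g).
\end{equation}
The form $\alpha=f\theta+\gamma+t\,dd^cg$ satisfies $\alpha\omega S=g\mu$. Alexandrov's inequality for mixed discriminants says that $(\alpha^2S)(\omega^2S)\leq(\alpha\omega S)^2$ at each point. Thus $\alpha^2S\leq g^2\mu$, and integrating we find
\begin{equation}\label{eq:expand}
\int(f\theta+\gamma)^2S-2t\,\EE_{\theta S}(f,g)+t^2\int(dd^cg)^2S\leq\int g^2\mu .
\end{equation}
The third term vanishes by Stokes' formula; we only need it to be nonnegative. Finally,
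\[
2\,\EE_{\theta S}(f,g)\leq\EE_{\theta S}(f)+\EE_{\theta S}(g)\leq\EE_{\theta S}(f)+\EE_{\omega S}(g).
\]
Together with \eqref{eq:phi} and \eqref{eq:expand}, this proves \eqref{eq:key}.

\subsection{Polystable models}
Now let $\K$ be non-archimedean. A $\K^\circ$-scheme is \emph{strictly polystable} \cite{Ber} if it is covered by Zariski open sets which are \'etale over products of schemes
\[
\spec\K^\circ[x_0,\dots,x_r]/(x_0\cdots x_r-\pi),\qquad 0\neq\pi\in\K^\circ .
\]

\begin{thm}[{\cite[Theorem 5.2.19]{ALPT}; see also \cite{GS}}]\label{thm:alpt}
Every integral flat projective $\K^\circ$-scheme has a projective alteration which is strictly polystable over $\K^\circ$.
\end{thm}

Let $\sY$ be projective and strictly polystable, of relative dimension $n$. The components $Y_v$, $v\in V$, of its special fibre are smooth. An \emph{edge} $e$ joining $v$ and $w$ is an irreducible component $Z_e$ of $Y_v\cap Y_w$ of dimension $n-1$. The $Z_e$ contained in $Y_v$ form a simple normal crossings divisor. Up to a smooth factor, $\sY$ has equation $x_0x_1=\pi_e$ at the generic point of $Z_e$. We call $\ell_e=-\log|\pi_e|$ the length of $e$.

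There are two kinds of closed strata $W$ of dimension $n-2$. A \emph{triangle} has generic equation $x_0x_1x_2=\pi$; it lies on three edges, all of the same length. A \emph{rectangle} has generic equations $x_0x_1=\pi$, $y_0y_1=\pi'$; it lies on four edges, and opposite ones have the same length.

The components $Y_v$ need not support Cartier divisors, so an element $g\in\R^V$ need not come from a vertical divisor. As a substitute for its curvature we use the $\R$-divisors
\[
\eta_v(g)=\sum_{e=vw}\frac{g(w)-g(v)}{\ell_e}\,Z_e\quad\text{on }Y_v .
\]
For a product $T$ of $n-1$ classes of line bundles on $\sY$, put
\[
\EE^V_T(f,g)=-\sum_vf(v)\,\bigl(\eta_v(g)\cdot T\bigr)=\sum_{e=vw}\frac{T\cdot Z_e}{\ell_e}\bigl(f(w)-f(v)\bigr)\bigl(g(w)-g(v)\bigr).
\]

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item If $f$ is the model function of a vertical $\Q$-Cartier divisor on $\sY$, the class of this divisor restricts to $\eta_v(f)$ on $Y_v$. In particular $\EE_T(f)=\EE^V_T(f)$.
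\item If $S$ is a product of $n-2$ nef classes on $\sY$, then $\sum_v\eta_v(g)^2\cdot S\geq0$ for all $g\in\R^V$.
\item If $T$ is a product of ample classes on $\sY$ and $g\in\R^V$, there are model functions $G_i$ with $G_i|_V\to g$ and $\EE_T(G_i)\to\EE_T^V(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e=vw$. Near the generic point of $Z_e$, let $x$ be the coordinate that cuts out $Z_e$ in $Y_v$, so that $|x(v)|=1$ and $|x(w)|=|\pi_e|$. Let $\xi$ be invertible on the generic fibre near this point. Choose $c\in\K$ with $|c|=|\xi(v)|$, and let $a$ be the order along $Z_e$ of the restriction of $\xi/c$ to $Y_v$. Either $\xi/(cx^a)$ or its inverse has absolute value at most $1$ at both $v$ and $w$. That function is regular, because the special fibre is reduced, and it does not vanish at the generic point of $Z_e$. Therefore
\begin{equation}\label{eq:monomial}
\xi=c\,x^a\cdot(\text{unit}).
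\end{equation}
In particular $x$ is independent of the chart up to a unit, and $\ell_e$ is well defined.

We may assume that the divisor of $f$ is Cartier and, after subtracting the divisor of a constant, that $f(v)=0$. Its restriction to $Y_v$ is then a divisor supported on the $Z_e$. Taking for $\xi$ a local equation, \eqref{eq:monomial} shows that its multiplicity $a$ along $Z_e$ satisfies $f(w)-f(v)=a\ell_e$.

(2) Let $N,N'$ be the normal bundles of $Z_e$ in $Y_v$ and $Y_w$. With $\pi_e$ fixed, the rational section $x\otimes(\pi_e/x)$ of $(N\otimes N')^{-1}$ does not depend on the chart. In a factor $x_0\cdots x_r=\pi_e$ where $Z_e=\{x_0=x_1=0\}$, it equals $x_2\cdots x_r$ times the generator $x_1\otimes x_0$. This gives the triple point formula
\begin{equation}\label{eq:triple}
c_1(N)+c_1(N')=-\sum_{\text{triangles }W\subset Z_e}W .
\end{equation}
Expand $\sum_v\eta_v(g)^2\cdot S$, and use \eqref{eq:triple} for the terms in $Z_e^2$. We obtain a sum $\sum_Wc_W\,(S\cdot W)$ over the strata of dimension $n-2$. For a triangle with side $\ell$, at whose vertices $g$ takes the values $a,b,c$,
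\begin{align*}
\ell^2c_W={}&2\bigl[(b-a)(c-a)+(a-b)(c-b)+(a-c)(b-c)\bigr]\\
&-\bigl[(a-b)^2+(b-c)^2+(c-a)^2\bigr]=0 .
\end{align*}
For a rectangle with sides $\ell,\ell'$ and values $a,b,c,d$ in cyclic order,
\begin{align*}
\ell\ell'c_W&=2\bigl[(b-a)(d-a)+(a-b)(c-b)+(b-c)(d-c)+(c-d)(a-d)\bigr]\\
&=2(a-b+c-d)^2 .
\end{align*}
As $S\cdot W\geq0$, the sum is nonnegative.

(3) Choose rational numbers $q_e\geq1/\ell_e$. In a chart around a point of $Y_v$, let $x_e$ be the coordinates cutting out the divisors $Z_e$ of $Y_v$, and put
\[
F_v=\max\Bigl(0,\,1+\sum_eq_e\log|x_e|\Bigr).
\]
At a point of the chart whose reduction is not in $Y_v$, the product of the $|x_e|$ belonging to one of the factors equals the corresponding $|\pi|$, so $F_v=0$. The functions $-\log|x_e|$ are the affine coordinates centred at $v$ on the skeleton of $\sY$, composed with the retraction onto it, and do not depend on the chart \cite[\S5]{Ber}. So these formulas glue, and $F_v$ extends by zero. It is a model function, determined on the blow-up of the ideal given locally by $(\varpi^m,\prod_e x_e^{mq_e})$, where $\log|\varpi|=-1$ and $m$ is sufficiently divisible.

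The restriction of $F_v$ to $V$ is the indicator function of $v$. On an edge $e\simeq[0,\ell_e]$ starting at $v$ it equals $s\mapsto\max(0,1-q_es)$, and on the other edges it vanishes. Let $G=\sum a_vF_v$ with $a_v\in\Q$. We may assume that the factors of $T$ are very ample. A general complete intersection curve is transversal to the strata, so it is semistable with $T\cdot Z_e$ nodes of length $\ell_e$ on $Z_e$. The restriction of $G$ factors through the retraction onto its skeleton. By \eqref{eq:curve},
\[
\EE_T(G)=\sum_e(T\cdot Z_e)\int_0^{\ell_e}(G|_e)'(s)^2\,ds .
\]
This tends to $\EE^V_T(g)$ as $a_v\to g(v)$ and $q_e\to1/\ell_e$.
\end{proof}

\subsection{Non-archimedean case}
Suppose first that all the data of Proposition \ref{prop:key} are determined on a projective strictly polystable model. We may assume that $\omega$ and the factors of $S$ are ample on it, so $\mu$ charges every $v\in V$. The operator
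\[
\Delta g(v)=\frac{\eta_v(g)\cdot\omega S}{\mu(\{v\})}
\]
is self-adjoint and nonpositive on $\R^V=L^2(\mu)$. Solve $g-t\Delta g=u$, and put $\alpha_v=f(v)\theta+\gamma+t\eta_v(g)$ on $Y_v$. Then $\alpha_v\cdot\omega S=g(v)\mu(\{v\})$. The classical Hodge index inequality on the projective variety $Y_v$ gives
\[
\alpha_v^2\cdot S\leq g(v)^2\mu(\{v\}).
\]
Sum over $v$. We get \eqref{eq:expand} with $\EE^V$ in place of $\EE$, and with $\sum_v\eta_v(g)^2\cdot S$ in place of $\int(dd^cg)^2S$. This term is nonnegative by Lemma \ref{lem:graph}(2). The rest of \S\ref{sec:arch} applies unchanged. By Lemma \ref{lem:graph}(1), it bounds the left side of \eqref{eq:key} by $\Phi(g)$, computed with $\EE^V$. By Lemma \ref{lem:graph}(3), this number is a limit of values of $\Phi$ at model functions. So \eqref{eq:key} holds.

In general, apply Theorem \ref{thm:alpt} to a model $\sY$ carrying the data. Let $p\colon Y'\to Y$ be the generic fibre of the alteration, $d$ its degree, and $\Phi'$ the functional attached to the pulled-back data. Pulling back multiplies the left side of \eqref{eq:key} by $d$. It is thus enough to find, for each model function $g$ on $Y'$, a test function $\bar g$ with $\Phi'(g)\leq d\,\Phi(\bar g)$.

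Take a model of $Y'$ over $\sY$ on which $g$ is determined. By the flattening theorem \cite{RG}, it becomes finite and locally free over $\sY$ after blowing up $\sY$ and taking the strict transform. Let $d\bar g$ be the model function of the norm of the divisor of $g$. Then $\bar g(y)$ is the average of $g$ over the fibre of $y$, counted with multiplicities. By the projection formula, the pulled-back measures are obtained by summing over the fibres with the same multiplicities. Hence the linear term of $\Phi'(g)$ is $d$ times that of $\Phi(\bar g)$, and $\int g^2p^*\mu\geq d\int\bar g^2\mu$. The projection formula also gives
\[
\EE_{p^*(\omega S)}(g,p^*\bar g)=d\,\EE_{\omega S}(\bar g)=\EE_{p^*(\omega S)}(p^*\bar g).
\]
Since $g-p^*\bar g$ has nonnegative energy, $\EE_{p^*(\omega S)}(g)\geq d\,\EE_{\omega S}(\bar g)$. So $\Phi'(g)\leq d\,\Phi(\bar g)$, and Proposition \ref{prop:key} is proved. \qed

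\section{The equality case of the local arithmetic Hodge index theorem}

Fix potentials $\phi_1,\dots,\phi_q$, with $q\geq n-1$, and approximating sequences $(\phi_{i,k})_k$. We write $\theta_i$ for the sequence of model forms $(dd^c\phi_{i,k})_k$, and regard $\theta_0$ as a constant sequence. Let $\cW$ be the real vector space of formal linear combinations of $\theta_0,\dots,\theta_q$. Let $\cW^+$ be the set of combinations whose coefficients are all positive and rational.

To avoid extracting subsequences, we take all limits in $k$ along a fixed nonprincipal ultrafilter. For a product $\Theta$ of $n$ elements of $\cW$ and a uniformly bounded sequence $F=(F_k)$ of continuous functions on birational models of $X$, put
\[
\int F\,\Theta=\lim_k\int F_k\,\Theta_k,\qquad[\Theta]=\int\Theta .
\]
Thus $[\Theta]$ is a geometric intersection number. Let $R_j=\theta_1\cdots\theta_j$, with $R_0=1$. \emph{We assume that $[R_{n-1}\theta_0]>0$.} By the remark after Lemma \ref{lem:potentials}, $[R_j\theta_0^{n-j}]>0$ for all $j\leq n-1$.

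For $0\leq j\leq n-1$, let $\cA_j$ be the set of uniformly bounded sequences $f=(f_k)$ of test functions such that
\[
\lim_k\EE_{(R_j\Theta)_k}(f_k)=0,
\]
where $\Theta$ is a product of $n-1-j$ elements of $\cW^+$. Each element of $\cW^+$ is dominated by a multiple of any other, so the choice of $\Theta$ is irrelevant, and
\[
\cA_0\subset\cA_1\subset\dots\subset\cA_{n-1}.
\]
Each $\cA_j$ is a $\Q$-vector space containing the constants. By Lemma \ref{lem:markov} it is stable under absolute value and truncation.

\begin{prop}\label{prop:induction}
Let $0\leq j\leq n-1$ and $f\in\cA_j$.
\begin{enumerate}
\item There is a real number $m(f)$ such that $\int f\,R_j\Theta=m(f)\,[R_j\Theta]$ for every product $\Theta$ of $n-j$ elements of $\cW$.
\item If $[R_i\theta_i\theta_0^{n-1-i}]>0$ for $1\leq i\leq j$, then $m(|f-m(f)|)=0$.
\end{enumerate}
\end{prop}

Necessarily $m(f)=\int fR_{n-1}\theta_0/[R_{n-1}\theta_0]$. So $m$ does not depend on $j$, and it is linear and monotone. We prove the proposition by induction on $j$.

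\subsection{Initial case}
Let $f\in\cA_0$. By Lemma \ref{lem:poincare} there is a constant $c$ such that $h=|f-c|\in\cA_0$ satisfies $\int h\,\theta_0^n=0$. We claim that for every product $Q$ of $n-1$ forms among $\theta_0,\dots,\theta_q$, and every $i$,
\begin{equation}\label{eq:transfer}
\int h\,\theta_0Q=0\quad\Longrightarrow\quad\int h\,\theta_iQ=0 .
\end{equation}
Replacing the factors of $\theta_0^n$ one at a time then shows that $\int h\,\Theta=0$ for every $\Theta$. This gives (1) and (2) with $m(f)=c$.

To prove \eqref{eq:transfer}, choose an integer $b$ with $|\phi_{i,k}|\leq(b-1)\rho$ for all $k$. For $r>0$ put
\[
u_k=\max(\phi_{i,k}+r,\,b\rho)-b\rho .
\]
This is a test function, with $0\leq u_k\leq r$, which vanishes where $\rho\geq r$. The measure $(b\theta_0+dd^cu_k)Q_k$ is positive, so
\[
\EE_{Q_k}(u_k)\leq br\int\theta_0Q_k ,
\]
and the right side is bounded in $k$. On the open set $\{\rho<r/2b\}$, that measure coincides with $\theta_{i,k}Q_k$. Hence
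\[
\int_{\{\rho<r/2b\}}h_k\,\theta_{i,k}Q_k\leq b\int h_k\,\theta_0Q_k-\EE_{Q_k}(h_k,u_k).
\]
The right side tends to $0$, by assumption and by Cauchy--Schwarz. The $h_k$ are uniformly bounded and the measures $\theta_{i,k}Q_k$ are tight, so \eqref{eq:transfer} follows by letting $r\to\infty$.

\subsection{General case}
Assume the proposition for some $j\leq n-2$, and let $f\in\cA_{j+1}$. After scaling, $|f_k|\leq1/2$. Put $\theta=\theta_{j+1}$. Fix $\omega\in\cW^+$ with $\omega-\theta\in\cW^+$, and let
\[
S=R_j\,\beta_1\cdots\beta_{n-2-j},\qquad\beta_1,\dots,\beta_{n-2-j}\in\cW^+ .
\]
Then $\cA_j$ is defined by the energy $\EE_{\omega S}$, and $\cA_{j+1}$ by the energy $\EE_{\theta S}$.

\begin{lemma}\label{lem:projection}
There is $f^0\in\cA_j$ with $|f^0_k|\leq1/2$ such that $\int(f-f^0)\,g\,\theta\omega S=0$ for all $g\in\cA_j$.
\end{lemma}

\begin{proof}
Let $\delta$ be the infimum of $\int(f-g)^2\theta\omega S$ over $g\in\cA_j$. By truncation, it is also the infimum over those $g$ with $|g_k|\leq1/2$. For each $k$, choose $f^0_k$ which minimises, up to $1/k$, the quantity
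\[
\max\Bigl(\EE_{(\omega S)_k}(G),\ \int(f_k-G)^2(\theta\omega S)_k-\delta\Bigr)
\]
among test functions $G$ with $|G|\leq1/2$. Comparing with almost minimising elements of $\cA_j$ shows that its value at $f_k^0$ tends to $0$. So $f^0$ belongs to $\cA_j$ and attains the infimum. Comparing $f^0$ with $f^0+sg$, for $s\in\Q$, gives the orthogonality.
\end{proof}

Put $h=f-f^0\in\cA_{j+1}$, so that $|h_k|\leq1$.

\begin{lemma}\label{lem:vanishing}
We have $\int h^2\,\theta^2S=0$, and $\int h\,\theta\beta S=0$ for every $\beta\in\cW$.
\end{lemma}

\begin{proof}
Since $[\omega^2S]>0$, there is $c\in\R$ with $[(\beta-c\omega)\omega S]=0$. Let $\gamma=s(\beta-c\omega)$, with $|s|$ small enough for $\omega\pm\gamma$ to have positive coefficients. Put $t_k=(\EE_{(\theta S)_k}(h_k)+1/k)^{-1/2}$. Then $t_k\to\infty$ and $t_k\EE_{(\theta S)_k}(h_k)\to0$.

Apply Proposition \ref{prop:key} to $h_k$ and $t_k$, and discard the term $-\int g^2\omega^2S$ of $\Phi$. We obtain test functions $g_k$ with $|g_k|\leq2$ and
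\[
\int(h_k\theta_k+\gamma_k)^2S_k+t_k\,\EE_{(\omega S)_k}(g_k)\leq2\int g_k(h_k\theta_k+\gamma_k)\omega_kS_k+o(1).
\]
Here the index $k$ denotes the $k$-th term of each sequence. Both integrals are bounded and $t_k\to\infty$, so $g=(g_k)$ belongs to $\cA_j$. By Lemma \ref{lem:projection}, $\int gh\,\theta\omega S=0$. By the induction hypothesis, $\int g\,\gamma\omega S=m(g)[\gamma\omega S]=0$. The right side therefore tends to $0$, and
\[
\int h^2\,\theta^2S+2s\int h\,\theta(\beta-c\omega)S+s^2\,[(\beta-c\omega)^2S]\leq0
\]
for all small $s$ of either sign. Taking $s=0$ shows that the first term vanishes, and then the coefficient of $s$ must vanish too. Finally $\int h\,\theta\omega S=0$, by Lemma \ref{lem:projection} with $g=1$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:induction}]
By Lemma \ref{lem:vanishing} and the induction hypothesis,
\[
\int f\,\theta\beta S=\int f^0\,\theta\beta S=m(f^0)\,[\theta\beta S]\qquad\text{for all }\beta\in\cW .
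\]
Consequently the function
\[
(\beta_0,\dots,\beta_{n-2-j})\longmapsto\frac{\int f\,R_{j+1}\beta_0\cdots\beta_{n-2-j}}{[R_{j+1}\beta_0\cdots\beta_{n-2-j}]}
\]
on $(\cW^+)^{n-1-j}$ does not depend on its first variable. It is symmetric, hence constant. Since $\cW^+$ spans $\cW$, this proves (1) for $j+1$.

Under the hypothesis of (2) we have $[\theta^2S]>0$. Apply (1) to $|h|\in\cA_{j+1}$. With Lemma \ref{lem:vanishing}, it gives
\[
m(|h|)\,[\theta^2S]=\int|h|\,\theta^2S=0,
\]
so $m(|h|)=0$. By induction $m(|f^0-m(f^0)|)=0$. As $m(f)=m(f^0)$, the triangle inequality yields (2).
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thmB}]
Write $f=g_{\ov M}$ and $\lambda=c_1(\ov M)T$. Statement (2) clearly implies (1), and the converse is Proposition \ref{prop:approx}. Statement (4) implies (3) with $\nu$ a Dirac mass, by Theorem \ref{thm:measures}(3). If (3) holds, write $\ov M$ as a difference of two nef line bundles. They have the same degree against $L_1\cdots L_{n-1}$, so $f_*\lambda=0$, and (1) follows.

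Assume (1). If $N\cdot L_1\cdots L_{n-1}=0$ for every nef $\ov N$, all the measures in (3) vanish, $\Supp T$ is empty, and there is nothing to prove. Otherwise fix a nef $\ov N_0$ for which this number is positive. Let $\nu$ be the direct image under $f$ of the probability measure proportional to $c_1(\ov N_0)T$.

Let $\ov N$ be nef. The reductions of \S\ref{sec:measures} do not change $\nu$ or the identity to be proved. So we may assume that $\ov L_1,\dots,\ov L_{n-1},\ov N_0,\ov N$ are given by potentials $\phi_1,\dots,\phi_{n+1}$, and that $f=\phi-\psi$ as in \S\ref{sec:number}. Then $[R_{n-1}\theta_0]>0$.

For $a<b$ let $\chi(x)=\max(a,\min(x,b))$. By Proposition \ref{prop:approx} and Lemma \ref{lem:markov}, the sequence $\chi(\phi_k-\psi_k)$ formed from the approximating sequences of $\phi$ and $\psi$ belongs to $\cA_{n-1}$. It converges locally uniformly to $\chi(f)$. Apply Proposition \ref{prop:induction}(1) with $\Theta=\theta_n$ and with $\Theta=\theta_{n+1}$. By \eqref{eq:narrow} we obtain
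\[
\int\chi(f)\,c_1(\ov N)T=(N\cdot L_1\cdots L_{n-1})\int_\R\chi\,d\nu .
\]
As $b$ decreases to $a$, the function $(\chi-a)/(b-a)$ tends to the indicator function of $(a,+\infty)$. This proves (3).

Suppose in addition that \eqref{star} holds. Replacing $L_{i+1},\dots,L_{n-1}$ by $H$ shows that $[R_i\theta_i\theta_0^{n-1-i}]>0$ for all $i\leq n-1$. By Proposition \ref{prop:induction}(2) and \eqref{eq:narrow}, each function $\chi$ is constant $\nu$-almost everywhere. So $\nu$ is a Dirac mass $\delta_c$. By (3), $f=c$ almost everywhere for each measure $c_1(\ov N)T$. By continuity $f=c$ on $\Supp T$.
\end{proof}

\begin{ex}\label{ex:sharp}
Over $\PP^2$, let $\ov L_1$ have Green function $\max(0,\log|z_1|,\log|z_2|)$. Its curvature vanishes on the open unit bidisc. Any smooth, resp.\ model, function supported in this bidisc gives $\ov M^2\cdot\ov L_1=0$. So $g_{\ov M}$ need not be constant, although $L_1$ is ample.

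Over $\PP^1\times\PP^1$, let $\ov L_1$ and $\ov M$ be pulled back from the first factor, with $L_1$ of degree $1$ there. Then \eqref{star} fails and $\ov M^2\cdot\ov L_1=0$. The measure $\nu$ is the direct image under $g_{\ov M}$ of the measure $c_1(\ov L_1)$ on the first factor, and in general it is not a Dirac mass.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $g_{\ov M}$ is constant, the intersection number is zero. If $L_i\cdot L_1\cdots L_{n-1}=0$ for some $i$, then $\pm\epsilon\,c_1(\ov M)T\leq c_1(\ov L_i)T=0$, so it is zero again.

Conversely, suppose that it is zero and that \eqref{star} holds. Let $\ov A$ be an ample line bundle on $X$ with a semipositive model metric. By the remark after Lemma \ref{lem:potentials}, each tuple $(L_1,\dots,L_j,A,\dots,A)$ satisfies \eqref{star}. We show by descending induction on $j$ that
\[
\ov M^2\cdot\ov L_1\cdots\ov L_j\cdot\ov A^{\,n-1-j}=0 .
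\]
If this holds for some $j\geq1$, Theorem \ref{thmB} shows that $g_{\ov M}$ is almost everywhere constant for the measure $c_1(\ov L_1)\cdots c_1(\ov L_j)c_1(\ov A)^{n-j}$. Since $\ov M$ is $\ov L_j$-bounded, the signed measure
\[
c_1(\ov M)\,c_1(\ov L_1)\cdots c_1(\ov L_{j-1})\,c_1(\ov A)^{n-j}
\]
is absolutely continuous with respect to it. This signed measure has mass zero, so the assertion holds for $j-1$.

For $j=0$, Theorem \ref{thmB} shows that $g_{\ov M}$ is constant on the support of $c_1(\ov A)^n$. Over $\C$ we conclude by taking a metric of positive curvature. Over a non-archimedean field, any two Shilov points of models of $X$ come from a common projective model. If $\ov A$ is given by an ample line bundle on that model, $c_1(\ov A)^n$ charges both. Shilov points lie in $U^{\an}$ and are dense, so $g_{\ov M}$ is constant.
\end{proof}

The Calabi theorem now follows as in \cite{YZ17} and \cite{Abb}.

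\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\ov M=\ov L-\ov L'$. The hypothesis reads
\[
\sum_{j=0}^{n-1}c_1(\ov M)\,c_1(\ov L)^jc_1(\ov L')^{n-1-j}=0 .
\]
Integrate $\tau_r(g_{\ov M})$ and let $r\to\infty$. The numbers $\ov M^2\cdot\ov L^{\,j}\cdot(\ov L')^{n-1-j}$ belong to $[-\infty,0]$ and their sum is zero, so they all vanish. Hence $\ov M^2\cdot(\ov L+\ov L')^{n-1}=0$. The line bundle $\ov M$ is $(\ov L+\ov L')$-bounded, and $(L+L')^n=2^nL^n>0$. By Theorem \ref{thmC}, $g_{\ov M}$ is constant.
\end{proof}

\end{document}
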